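\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divg}{div}

\title{Tangent flows for the parabolic Bernoulli problem\\ without a Type I assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the first singularities of classical solutions of the parabolic Bernoulli problem with no hypothesis on the blow-up rate. Liu, Munoz and Zhao proved that tangent flows at Type I points are non-trivial self-shrinkers. At an arbitrary singular point we prove a dichotomy. Either the tangent flows are non-trivial self-shrinkers, smooth and smoothly attained outside a set of codimension three, or they are wedges $c|x\cdot e|$ with $0\le c\le1$. We show that $c=1$ for planar solutions with boundedly many closed fronts, so that the Type I hypothesis can be dropped for them altogether. In every dimension we exclude $c<1$ for receding flames, and also under an integral bound weaker than Type I. Finally, a tangent flow is unique if it is a double plane or has a smooth compactly supported profile. For the double plane we obtain a power rate, without the Type I and Dini conditions required before. Whether $c<1$ can occur for general solutions in dimension three or higher is left open.
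\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the first singularities of solutions $u\ge0$ of the flame propagation model
\begin{equation}\tag{B}\label{B}
\begin{cases}
u_t=\Delta u & \text{in } \{u>0\},\\
|\nabla u|=1 & \text{on } \partial\{u>0\}.
\end{cases}
\end{equation}
The stationary theory goes back to Alt and Caffarelli \cite{AC}. For the evolution, Caffarelli and V\'azquez \cite{CV} constructed weak solutions with receding fronts. Weiss \cite{W99,W03} found a monotonicity formula and a class of weak solutions closed under blow-up, and Andersson and Weiss \cite{AW} proved that flat fronts are regular. In the class of \cite{W03}, a limit may vanish identically or lose the boundary condition. Liu, Munoz and Zhao \cite{LMZ} recently showed that neither happens for blow-ups of a classical solution whose Hessian grows at most at the self-similar rate. We ask what remains true when no rate is prescribed.

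Let $n\geq2$. As in \cite{LMZ}, we fix a classical solution $u$ on $[-T,0)\times\RR^n$ with $|\nabla u|\le L$. Here \emph{classical} means that $u$ is continuous and caloric where positive, and that near each free boundary point it is the positive part of a smooth function whose spatial gradient has length one on its zero set. We assume that $(0,0)$ is \emph{singular}: $u$ has no classical extension to $t=0$ near $x=0$. The dilations and the rescaled flow are
\[
u_\lambda(t,x):=\frac{u(\lambda^2t,\lambda x)}{\lambda},\qquad
v(s,y):=\frac{u(t,\sqrt{-t}\,y)}{\sqrt{-t}},\quad s=-\log(-t).
\]
Set $d\gamma=\rho\,dy$ with $\rho=(4\pi)^{-n/2}e^{-|y|^2/4}$, and $\cL=\Delta-\frac12y\cdot\nabla$. The Weiss energy
\[
W(s):=\int\Bigl(|\nabla v|^2+\chi_{\{v>0\}}-\tfrac12v^2\Bigr)\,d\gamma
\]
is nonincreasing, and its limit $\theta$ as $s\to\infty$ is the \emph{density} of the singular point. A function $\sqrt{-t}\,\phi(x/\sqrt{-t})$ is a \emph{self-shrinker} if
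\begin{equation}\tag{P}\label{P}
\cL\phi+\tfrac12\phi=0\ \text{ in }\{\phi>0\},\qquad |\nabla\phi|=1\ \text{ on }\partial\{\phi>0\}.
\end{equation}

The origin is called \emph{Type I} in \cite{LMZ} if, for some $r>0$,
\[
C_s(r):=\sup\bigl\{\sqrt{-t}\,|D^2u(t,x)| : -r^2\le t<0,\ |x|<r,\ u(t,x)>0\bigr\}<\infty.
\]
Under this hypothesis, \cite[Theorem 1.1]{LMZ} shows that $u_\lambda$ subconverges as $\lambda\to0$ to a non-trivial self-shrinker with $\gamma(\{\phi>0\})=\theta\in(\frac12,1]$, whose free boundary is locally a finite union of $C^{1,1}$ hypersurfaces. It is not known whether every singular point is Type I. Our first result holds at all of them.

\begin{theorem}[Tangent flows at arbitrary singular points]\label{thm:main}
We have $\frac12<\theta\le1$. Every sequence $\lambda_j\to0$ has a subsequence along which
\[
u_{\lambda_j}(t,x)\longrightarrow\sqrt{-t}\,\phi\bigl(x/\sqrt{-t}\bigr)\qquad\text{locally uniformly in }(-\infty,0)\times\RR^n,
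\]
where $|\nabla\phi|\le1$ and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\theta<1$, then $\Omega:=\{\phi>0\}$ is connected, $\gamma(\Omega)=\theta$, and the positivity sets converge in $L^1_\loc$. There is a closed set $\Sigma\subset\partial\Omega$ outside of which $\partial\Omega$ is a smooth embedded hypersurface, \eqref{P} holds classically, and the convergence is smooth. The set $\Sigma$ is empty if $n=2$, is discrete if $n=3$, and has Hausdorff dimension at most $n-3$ if $n\ge3$.
\item If $\theta=1$, then $\phi=c\,|y\cdot e|$ for a unit vector $e$ and a constant $c\in[0,1]$. The constant does not depend on the sequence.
\end{enumerate}
\end{theorem}

Smooth convergence means that the free boundaries converge as single graphs in $C^\infty$, and that all derivatives converge up to the free boundary. We call the limit a \emph{tangent flow} and $\phi$ a \emph{tangent profile}. The only tangent profiles that are trivial or violate the Bernoulli condition are the wedges with $c<1$. We call the origin \emph{degenerate} if these occur. All such wedges are limits of sequences of classical solutions (Examples \ref{ex:array} and \ref{ex:disc}), so compactness arguments alone cannot exclude them.

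\begin{theorem}[Exclusion of degenerate points]\label{thm:nondeg}
The origin is not degenerate if any one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n=2$, and the number of compact components of $\partial\{u(t,\cdot)>0\}$ is bounded in $t$.
\item $u_t\le0$ near the origin. In this case $\theta<1$.
\item For some $p>2$ and every $R>0$,
\[
\limsup_{\lambda\to0}\int_{-2}^{-1}\int_{B_R\cap\{u_\lambda>0\}}|D^2u_\lambda|^p\,dx\,dt<\infty.
\]
\end{enumerate}
\end{theorem}

The topological condition in (a) is automatic if the free boundary stays in a bounded set, since it then moves by isotopy. Condition (b) describes receding flames, as in \cite{CV}. Condition (c) follows from the Type I bound.

\begin{cor}[Smooth tangent flows]\label{cor:smooth}
Suppose that \textup{(a)} holds, or that $D^2u\le0$ in $\{u>0\}$, or that the origin is Type I. Then every tangent profile is a non-trivial solution of \eqref{P} with $\gamma(\{\phi>0\})=\theta$. Either it is a double plane $|y\cdot e|$, or its free boundary is smooth and embedded and the convergence is smooth everywhere.
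\end{cor}

In particular, for compactly supported flames in the plane and for concave flames in any dimension, the existence theorem of \cite{LMZ} needs no curvature hypothesis. The planar statement is analogous to Ilmanen's theorem that tangent flows of surfaces moving by mean curvature are smooth \cite{Il}. Degeneracy plays the role of higher multiplicity, which was excluded for surfaces in \cite{BK}. We have not been able to exclude degenerate points for general solutions when $n\ge3$.

\medskip
We turn to uniqueness. If $C_s(r)\to0$ as $r\to0$, then all tangent profiles are double planes, and the direction $e$ is unique provided $\int_0 C_s(r)\,dr/r<\infty$ \cite[Theorem 1.2]{LMZ}. No assumption on $C_s$ is in fact needed.

\begin{theorem}[Uniqueness of the double plane]\label{thm:double}
Suppose that $|y\cdot e|$ is a tangent profile. Then there is $\alpha>0$ such that, for every compact $K\subset(-\infty,0)\times\RR^n$ and all small $\lambda$,
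\[
\sup_K\bigl|u_\lambda(t,x)-|x\cdot e|\bigr|\le C_K\lambda^\alpha .
\]
\end{theorem}

In \cite[Theorem 1.7]{LMZ}, uniqueness is deduced from spectral information for two radial profiles at Type I points. Our last result covers every smooth compact profile.

\begin{theorem}[Uniqueness of compact tangent flows]\label{thm:compact}
Suppose that some non-trivial tangent profile $\phi_*$ has compact support and $\Sigma=\emptyset$. Then $\phi_*$ is the only tangent profile.
\end{theorem}

\subsection{Main ideas of the proofs}

Section \ref{sec:prelim} sets up a closed class of limits of classical solutions, following Weiss \cite{W03}. Theorem \ref{thm:main} is proved in Section \ref{sec:blowup}. The density of a self-similar limit dominates the densities at all of its points. So when $\theta<1$, no wedge can appear at any smaller scale. We then adapt White's local regularity theorem \cite{Wh05} and Federer's dimension reduction (see \cite{SiGMT,Wh97}). For recent dimension reduction arguments for non-minimizing solutions of the stationary problem, see \cite{Res}.

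Theorem \ref{thm:nondeg} is proved in Section \ref{sec:nondeg}. At density one there is a monotone frequency. It is a parabolic version, in the spirit of \cite{Poon}, of the frequency of Varvaruca--Weiss \cite{VW} and Kriventsov--Weiss \cite{KW}. It shows that the surface measure of the front, divided by the size of $v$, subconverges to a nonzero measure in $H^{-1}_\loc$, even when $c=0$. In the plane, $c=0$ would make this measure atomic, and $0<c<1$ would break the front into arbitrarily many closed curves. The closest elliptic result is that of Jerison and Kamburov \cite{JK}, who obtain wedges of slope one when the positive phase is simply connected. Case (b) uses one-sided minimality, an idea from mean-convex mean curvature flow \cite{Wh00}; see \cite{AFS} for its elliptic counterpart.

The uniqueness theorems are proved in Section \ref{sec:unique}. As in \cite{AC}, the excess $(|\nabla v|-1)_+$ is a subsolution, and we show that it decays exponentially in $s$. At a double plane, an energy identity bounds $W-1$ by this excess. This gives Theorem \ref{thm:double} without any information on the shape of the front. Theorem \ref{thm:compact} follows the method of Simon \cite{Si83}, as used by Schulze \cite{Sch} for mean curvature flow. A {\L}ojasiewicz inequality for stationary Bernoulli cones is proved in \cite{CaVe}.

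\section{Preliminaries and examples}\label{sec:prelim}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\gamma)$. The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact. The Gaussian Poincar\'e inequality reads $\|f-\int f\,d\gamma\|^2\le2\|\nabla f\|^2$, with equality only for affine $f$. For $z=(t_0,x_0)$ we put
\[
Q_r(z):=(t_0-r^2,t_0]\times B_r(x_0),\qquad u_{z,r}(t,x):=r^{-1}u(t_0+r^2t,x_0+rx),
\]
and $Q_r:=Q_r(0,0)$. The space $C^{k,1/2}$ carries the parabolic H\"older norm when time is a variable.

\subsection{Monotonicity formula}

Let $u$ be any classical solution with $|\nabla u|\le L$. Set $\chi_u:=\chi_{\{u>0\}}$ and $\Gamma_t:=\partial\{u(t,\cdot)>0\}$. On $\Gamma_t$ the outer normal is $-\nabla u$ and the outward velocity is $u_t$. For compactly supported smooth functions $\eta(x)$ and vector fields $\xi(x)$, the divergence and transport theorems give
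\begin{align}
\Delta u-u_t&=\cH^{n-1}|_{\Gamma_t},\label{measure}\\
\frac{d}{dt}\int(|\nabla u|^2+\chi_u)\eta&=-2\int\bigl(u_t^2\eta+u_t\nabla u\cdot\nabla\eta\bigr),\label{energy}\\
\int\bigl((|\nabla u|^2+\chi_u)\divg\xi-2\nabla u\cdot D\xi\,\nabla u\bigr)&=2\int u_t\,\xi\cdot\nabla u.\label{inner}
\end{align}
By \cite[Lemma 2.1]{LMZ}, there is $C=C(n,L)$ such that
\begin{equation}\label{holder}
\iint_{Q_r(z)}u_t^2\le Cr^n,\qquad |u(t,x)-u(t',x)|\le C|t-t'|^{1/2}.
\end{equation}
In particular $u$ extends continuously to $t=0$, and $v_s\in L^2(\gamma)$ for a.e.\ $s$.

The rescaled flow solves $v_s=\cL v+\frac12v$ in $\{v>0\}$. Computing as in \eqref{energy} with the weight $\rho$, and removing the cutoff by \eqref{holder}, we obtain Weiss's formula \cite{W99}
\begin{equation}\label{weiss}
W'(s)=-2\|v_s\|^2 .
\end{equation}
Likewise, if $v_s(s,\cdot)\in L^2(\gamma)$ and $\zeta\in H^1(\gamma)$ is locally Lipschitz and vanishes on the free boundary, then
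\begin{equation}\label{test}
\langle v_s,\zeta\rangle=\tfrac12\langle v,\zeta\rangle-\langle\nabla v,\nabla\zeta\rangle .
\end{equation}

For a general center $z$, let $G_\tau(x)=\tau^{-n/2}\rho(x/\sqrt\tau)$ and
\[
W_z(\tau):=\int\Bigl(|\nabla u|^2+\chi_u-\frac{u^2}{2\tau}\Bigr)(t_0-\tau,x)\,G_\tau(x-x_0)\,dx,\qquad
\theta_z(r):=\frac13\int_1^4W_z(r^2\tau)\,d\tau .
\]
Then \eqref{weiss} becomes
\begin{equation}\label{mono}
W_z(b)-W_z(a)=\int_a^b\!\!\int\frac{\bigl|(x-x_0)\cdot\nabla u-2\tau u_t-u\bigr|^2(t_0-\tau,x)}{2\tau^2}\,G_\tau(x-x_0)\,dx\,d\tau .
\end{equation}
We set $\Theta(z):=\lim_{r\to0}\theta_z(r)$, so that $\theta=\Theta(0,0)$. At a free boundary point of a classical solution, $\Theta=\frac12$.

\subsection{Limit flows}

The next lemma is in essence contained in \cite{W03}.

\begin{lemma}\label{lem:compact}
Let $u_j$ be locally uniformly bounded classical solutions on $[-T_j,0)\times\RR^n$, with $T_j\to\infty$ and $|\nabla u_j|\le L$. Along a subsequence, $u_j\to U$ locally uniformly up to $t=0$, $\partial_tu_j\rightharpoonup U_t$ and $\nabla u_j\to\nabla U$ in $L^2_\loc$, and $\chi_{u_j}\to X$ in $L^1_\loc$.
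\end{lemma}

\begin{proof}
The first two convergences follow from \eqref{holder}, and $U$ is caloric where positive. Testing the heat equation with $(u-\delta)_+\eta$ and letting $\delta\to0$ shows that $u_j$ and $U$ all satisfy $(\Delta-\partial_t)u^2=2|\nabla u|^2$ in distributions. Hence the gradients converge strongly. We may assume that they converge in $L^2_\loc(\RR^n)$ for a.e.\ $t$.

By \eqref{energy} and \eqref{holder}, the functions $t\mapsto\int(|\nabla u_j|^2+\chi_{u_j})\eta$ have locally uniformly bounded variation. Helly's theorem, applied to a countable dense family of $\eta$, gives a subsequence for which $\chi_{u_j}(t,\cdot)$ has a weak-$*$ limit $X(t,\cdot)$ for a.e.\ $t$. By \eqref{measure}, the perimeters of $\{u_j(t,\cdot)>0\}$ in any ball are bounded in $L^1_\loc(dt)$. Fatou's lemma and BV compactness show that $X(t,\cdot)$ is a characteristic function for a.e.\ $t$. The convergence is therefore strong.
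\end{proof}

We call $(U,X)$ a \emph{limit flow}. It satisfies $X\in\{0,1\}$ and $X\ge\chi_{\{U>0\}}$. The class of limit flows is invariant under $U\mapsto U_{z,r}$ for $t_0\le0$. By a diagonal argument, the conclusion of Lemma \ref{lem:compact} also holds for locally bounded sequences of limit flows.

Define $W_z$, $\theta_z$ and $\Theta$ for $(U,X)$ with $X$ in place of $\chi_u$. Then \eqref{holder} holds, \eqref{inner} holds for a.e.\ $t$, and \eqref{mono} holds with ``$\ge$'' for a.e.\ $a<b$. The quantity $\theta_z(r)$ is continuous in $z$ and under convergence of flows. Hence $\Theta$ is upper semicontinuous:
\begin{equation}\label{usc}
\limsup_j\Theta_{U_j}(z_j)\le\Theta_U(z)\qquad\text{if }(U_j,X_j)\to(U,X)\text{ and } z_j\to z .
\end{equation}
Here the $U_j$ may be classical solutions or limit flows. We shall often use that, by \eqref{inner}, $U$ determines $X(t,\cdot)$ up to an additive constant.

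Suppose that $\theta_{(0,0)}(r)$ is constant in $r$. Then \eqref{mono} gives $U=\sqrt{-t}\,\phi(x/\sqrt{-t})$. The slices $X(t,\sqrt{-t}\,\cdot)$ differ by constants, and these vanish because $W_{(0,0)}$ is constant. So $X=\chi(x/\sqrt{-t})$. We call such a pair $(\phi,\chi)$ a \emph{profile}. We have $\cL\phi+\frac12\phi=0$ in $\{\phi>0\}$. If $D$ is a component of this set and $\phi_D:=\phi\chi_D$, testing with cutoffs of $(\phi_D-\delta)_+$ gives
\begin{equation}\label{component}
\|\nabla\phi_D\|^2=\tfrac12\|\phi_D\|^2 .
\end{equation}
Thus the constant value of $W_{(0,0)}$ is $\int\chi\,d\gamma$, which we call the \emph{density} of the profile.

If $U(z)>0$, then $\Theta(z)=-\infty$. If $U(z)=0$, the dilations $U_{z,r}$ are locally bounded by \eqref{holder}. They subconverge as $r\to0$ to limit flows with $\theta_{(0,0)}\equiv\Theta(z)$, hence to flows given by profiles of density $\Theta(z)\in[0,1]$. The same holds for classical solutions.

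\begin{lemma}\label{lem:gap}
Let $(U,X)$ be the limit of classical solutions $u_j$, and let $z=(t_0,x_0)$ with $t_0<0$ and $U(z)=0$. If $\Theta(z)<\frac12$, then $u_j\equiv0$ in a fixed neighborhood of $z$ for large $j$. If $\frac12\le\Theta(z)<1$, then $z$ is the limit of free boundary points $z_j$ of $u_j$.
\end{lemma}

\begin{proof}
If the free boundaries of a subsequence accumulate at $z$, then $\Theta(z)\ge\frac12$ by \eqref{usc}. If the free boundaries of a subsequence avoid a ball about $z$, then each of these $u_j$ is positive on the ball or vanishes on it. Then $X$ is constant there and equals $\Theta(z)$, so $\Theta(z)\in\{0,1\}$. Both claims follow.
\end{proof}

\subsection{Examples of degenerate limits}

\begin{example}\label{ex:array}
For each $c\in(0,1)$ there is a stationary planar solution whose zero set is a periodic row of convex holes, and whose blow-down is $c|x_2|$. See \cite{BSS} and the discussion in \cite[Section 3.1]{KW}.
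\end{example}

\begin{example}\label{ex:disc}
The stationary planar solution $(\log|x|)_+$ has a single closed front, and its blow-down is $(U,X)=(0,1)$. So bounded topology does not prevent a sequence of solutions from degenerating. The proof of Theorem \ref{thm:nondeg}(a) has to use that we blow up one solution at one point.
\end{example}

\section{Blow-up analysis at arbitrary singular points}\label{sec:blowup}

\subsection{Structure of profiles}

For a profile $(\phi,\chi)$ with flow $(U,X)$, write $\Theta_\phi(y):=\Theta(-1,y)$. We call the profile a \emph{cone} if $U$ is independent of time, that is, if $\phi$ is one-homogeneous.

If $\phi$ is invariant under translations in some direction, so is $\chi$. Indeed, a translate of $\chi$ differs from $\chi$ by an integer constant, which depends continuously on the translation. For the same reason, $\chi$ is zero-homogeneous for a cone.

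Since $U_t=(U-x\cdot\nabla U)/(2t)$ is locally bounded, the blow-ups of $U$ at a zero $(-1,y)$ are cones. They have density $\Theta_\phi(y)$, and we call them the \emph{tangent cones} of $\phi$ at $y$. They inherit the translation invariances of $\phi$. If $\phi$ is a cone, they are also invariant along $y$, as one sees by blowing up the identity $x\cdot\nabla\phi=\phi$.

\begin{lemma}\label{lem:spine}
Let $(\phi,\chi)$ have density $\vartheta$. Then $\Theta_\phi\le\vartheta$. If $\Theta_\phi(y)=\vartheta$, then $\phi$ is a cone invariant under translations along $y$.
\end{lemma}

\begin{proof}
Let $z=(-1,y)$. By scaling, $\theta_z(r)=\theta_{(-1/r^2,\,y/r)}(1)\to\vartheta$ as $r\to\infty$, which gives the inequality. In case of equality, $\theta_z$ is constant, so $(x-y)\cdot\nabla U+2(t+1)U_t=U$ for $t<-1$. Subtracting $x\cdot\nabla U+2tU_t=U$ gives $2U_t=y\cdot\nabla U$ for $t<-1$. By self-similarity, $2\lambda U_t=y\cdot\nabla U$ for $t<-\lambda^2$ and every $\lambda>0$. Hence both sides vanish.
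\end{proof}

\begin{lemma}\label{lem:profiles}
Let $(\phi,\chi)$ have density $\vartheta\ge\frac12$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\vartheta=1$, then $\phi=c|y\cdot e|$ with $c\ge0$ and $|e|=1$.
\item If $\vartheta<1$, then $\{\phi>0\}$ is nonempty and connected, $\partial\{\phi>0\}=\{\Theta_\phi\ge\frac12\}$, and $\chi=0$ in the interior of $\{\phi=0\}$.
\item Suppose that $\vartheta=\frac12$, or that $\vartheta<1$ and $\phi$ is a cone invariant along a subspace of dimension $n-2$. Then $\phi=(y\cdot e)_+$ with $|e|=1$, and $\vartheta=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cone depending only on $y\cdot e$, \eqref{inner} says that
\begin{equation}\label{oneD}
\chi-(\partial_e\phi)^2\ \text{ is constant.}
\end{equation}

(i) Here $\chi\equiv1$. The set $Y:=\{\phi=0\}$ is nonempty, since otherwise integrating the equation gives $\int\phi\,d\gamma=0$. At each $y\in Y$ the tangent cones have $\chi\equiv1$, so $\Theta_\phi(y)=1$. By Lemma \ref{lem:spine}, $\phi$ is a cone invariant along every $y\in Y$. Thus $Y$ is a linear subspace, and $\phi$ is harmonic off $Y$. If $Y$ had codimension at least two, it would be removable, contradicting the minimum principle. So $\phi\equiv0$, or $Y$ is a hyperplane. In the latter case the two slopes agree by \eqref{oneD}.

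(ii) If $\phi\equiv0$, then $\chi$ is constant and $\vartheta\in\{0,1\}$. So $\phi\not\equiv0$. Suppose that $D$ and $D'$ are distinct components of $\{\phi>0\}$, and choose $a>0$ so that $\phi_D-a\phi_{D'}$ has mean zero. By \eqref{component} this function attains equality in the Poincar\'e inequality, so it is linear. Then $\phi>0$ a.e.\ and $\vartheta=1$, a contradiction.

If $\Theta_\phi(y)\ge\frac12$, then $\phi(y)=0$, and the tangent cones at $y$ have density in $[\frac12,1)$. They are nonzero by the previous paragraph, so $y\in\partial\{\phi>0\}$. If $\phi(y)=0$ and $\Theta_\phi(y)<\frac12$, then $\phi$ and $\chi$ vanish near $y$ by Lemma \ref{lem:gap}.

(iii) In the second case, $\phi$ is a one-homogeneous function of two variables, harmonic on its connected positivity set. So $\phi=a(y\cdot e)_+$ with $a>0$. By (ii), $\chi=\chi_{\{y\cdot e>0\}}$, and \eqref{oneD} gives $a=1$.

If $\vartheta=\frac12$, then $\Theta_\phi=\vartheta$ on the nonempty set $\partial\{\phi>0\}$. By Lemma \ref{lem:spine}, $\phi$ is a cone invariant along the span $V$ of this set. If $\dim V\le n-2$, then $\RR^n\setminus V$ is connected, so $\phi>0$ there and $\vartheta=1$. Hence $\dim V\ge n-1$, and the second case applies.
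\end{proof}

\subsection{Regularity at density close to one half}

Let $z$ be a free boundary point of a classical solution. Let $r_u(z)$ be the supremum of the numbers $r_0$ with the following property: for every $r\le r_0$, we have $u_{z,r}=\bar u_+$ on $Q_1$ for some $\bar u$ with
\[
\|\bar u-x\cdot\nabla u(z)\|_{C^{2,1/2}(Q_1)}\le\tfrac14 .
\]
By smoothness, $r_u$ is locally bounded away from zero.

Where the free boundary is a graph and $\partial_nu>0$, define the hodograph transform $p$ by $u(t,x',h+p(t,x',h))=h$ for $h\ge0$. Then \eqref{B} becomes
\begin{equation}\label{hodograph}
\begin{aligned}
p_t&=\Delta'p-\frac{2\nabla'p\cdot\nabla'p_h}{1+p_h}+\frac{1+|\nabla'p|^2}{(1+p_h)^2}\,p_{hh}&&\text{for }h>0,\\
p_h&=\frac{\nabla'p}{1+\sqrt{1+|\nabla'p|^2}}\cdot\nabla'p&&\text{for }h=0.
\end{aligned}
\end{equation}
If $p$ is bounded in $C^{2,1/2}$ and $1+p_h$ is bounded away from zero, we regard this as a linear, homogeneous, uniformly parabolic problem with an oblique boundary condition. Its coefficients are bounded in $C^{0,1/2}$ in the interior and in $C^{1,1/2}$ on the boundary. The Schauder estimate \cite[Chapter IV]{Lie} then bounds the $C^{2,1/2}$ norm of $p$ on a smaller half-cylinder by $C\sup|p|$. Differentiating \eqref{hodograph} gives bounds of all orders. In particular, $r_u(z)>r$ controls all derivatives of $u$ and of the free boundary in $Q_{r/2}(z)$.

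\begin{proposition}\label{prop:eps}
There is $\epsilon=\epsilon(n,L)>0$ with the following property. Let $u$ be classical on $[-4,0]\times\RR^n$, with $|\nabla u|\le L$ and a free boundary point at $(0,0)$. If $\theta_z(\frac12)\le\frac12+\epsilon$ at all free boundary points $z\in Q_1$, then $r_u(0,0)\ge\epsilon$.
\end{proposition}

\begin{proof}
Suppose that $u_j$ is a counterexample for $\epsilon=1/j$. Let $d(t,x):=1-\max\{|t|^{1/2},|x|\}$, and let $K_j$ be the supremum of $d/r_{u_j}$ over the free boundary in $Q_1$. Then $j<K_j<\infty$. Choose $z_j$ where the ratio is at least $K_j/2$, and set $r_j:=r_{u_j}(z_j)\to0$. At free boundary points of $Q_{d(z_j)/2}(z_j)$ we have $r_{u_j}\ge d(z_j)/(2K_j)\ge r_j/4$. So $\tilde u_j:=(u_j)_{z_j,r_j}$ satisfies
\[
r_{\tilde u_j}(0,0)=1,\qquad r_{\tilde u_j}\ge\tfrac14\ \text{ on the free boundary in }Q_{K_j/4}.
\]
By monotonicity, $\frac12\le\theta_{(0,0)}(r)\le\frac12+\frac1j$ for $\tilde u_j$ whenever $r\le1/(2r_j)$. A subsequential limit is therefore given by a profile of density $\frac12$. By Lemma \ref{lem:profiles}(iii), after a rotation, $\tilde u_j\to(x_n)_+$ uniformly on each $Q_R$.

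Consider free boundary points of $\tilde u_j$ in $Q_R$. On cylinders of radius $\frac15$ about them, $\tilde u_j$ is the positive part of a function that is bounded in $C^{2,1/2}$ and has gradient of length at least $\frac34$. Any limit of these functions has positive part $(x_n)_+$. Hence the free boundaries in $Q_R$ approach $\{x_n=0\}$, and $\nabla\tilde u_j\to e_n$ uniformly on them.

For large $j$, a line in the direction $e_n$ therefore meets the free boundary in $Q_R$ only transversally, and always enters the positivity set when it does. So it meets the free boundary at most once. Over $Q_{R/2}\cap\{x_n=0\}$, the set of lines that meet it is open, closed and nonempty. Thus $\{\tilde u_j>0\}$ is the region above a graph. Together with interior estimates, the local representations show that on its positivity set $\tilde u_j$ is locally bounded in $C^{2,1/2}$, and that $\nabla\tilde u_j\to e_n$ there.

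The hodograph transforms $p_j$ are then locally bounded in $C^{2,1/2}$ and tend to zero locally uniformly. By the Schauder estimate they tend to zero in $C^{2,1/2}_\loc$. Extending $p_j$ across $h=0$ and inverting, we get $\tilde u_j=(\bar u_j)_+$ on $Q_2$ with $\bar u_j\to x_n$ in $C^{2,1/2}(Q_2)$. This gives $r_{\tilde u_j}(0,0)\ge2$ for large $j$, a contradiction.
\end{proof}

\subsection{Decay of the gradient excess}

We return to the fixed solution $u$ and its rescaled flow $v$.

\begin{lemma}\label{lem:excess}
Suppose that $u(0,0)=0$ and that no tangent profile vanishes identically. Then $q:=(|\nabla v|-1)_+$ satisfies $\|q(s,\cdot)\|\le Ce^{-\beta s}$ for some $\beta>0$.
\end{lemma}

\begin{proof}
By compactness, $\|v\|\le C$ and $\int v\,d\gamma\ge m>0$ for large $s$. Since $(\partial_s-\cL)\nabla v=0$ in $\{v>0\}$, we have $(\partial_s-\cL)q\le0$ where $q>0$. By the Bernoulli condition, $q$ is locally Lipschitz and vanishes on $\{v=0\}$. So $q$ is a bounded weak subsolution on the whole space, and
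\begin{equation}\label{qdecay}
\|q(s_2)\|^2+2\int_{s_1}^{s_2}\|\nabla q\|^2\,ds\le\|q(s_1)\|^2\qquad(s_1<s_2).
\end{equation}
For a.e.\ $s$ we may take $\zeta=q$ in \eqref{test}. With $\bar q:=\int q\,d\gamma$, the Poincar\'e inequality gives
\[
\bar q\int\bigl(\tfrac12v-v_s\bigr)\,d\gamma
=\langle\nabla v,\nabla q\rangle-\bigl\langle\tfrac12v-v_s,\,q-\bar q\bigr\rangle
\le C(1+\|v_s\|)\,\|\nabla q\| .
\]
At large times with $\|v_s\|\le m/4$, this yields $\bar q\le C\|\nabla q\|$, and hence $\|q\|\le C\|\nabla q\|$. The other times have finite total measure by \eqref{weiss}. Now apply Gronwall's inequality to \eqref{qdecay}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

{\bf Step 1. The density exceeds $\frac12$.}
Suppose that $\theta<\frac12+\epsilon$, and choose $r_0$ with $\theta_{(0,0)}(r_0)<\frac12+\epsilon$. By continuity and monotonicity, $\theta_z(r)<\frac12+\epsilon$ for all $z$ near the origin and all $r\le r_0$. Proposition \ref{prop:eps}, applied to $u_{z,r}$ for a fixed small $r$, bounds $r_u$ from below at all free boundary points near the origin. If such points accumulate at the origin, the derivative bounds show that $u$ extends classically to $t=0$. If they do not, then $u$ is positive and caloric, or identically zero, near the origin. In either case the origin is not singular.

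Thus $\theta\ge\frac12+\epsilon$, and in particular $u(0,0)=0$. By Section \ref{sec:prelim}, a subsequence of $u_{\lambda_j}$ converges to the flow of a profile $(\phi,\chi)$ of density $\theta\le1$.

\medskip\noindent
{\bf Step 2. The regular part when $\theta<1$.}
By Lemma \ref{lem:profiles}(ii), $\Omega$ is nonempty and connected, and $\partial\Omega=\{\Theta_\phi\ge\frac12\}$. The set $\Sigma=\Sigma_\phi:=\{\Theta_\phi\ge\frac12+\epsilon\}$ is closed by \eqref{usc}.

Let $y\in\partial\Omega\setminus\Sigma$ and $t<0$. By Lemma \ref{lem:gap}, $(t,\sqrt{-t}\,y)$ is a limit of free boundary points of $u_{\lambda_j}$. As in Step 1, $r_{u_{\lambda_j}}$ is bounded below near this point, uniformly for large $j$. Hence the convergence is smooth there, and $\phi$ satisfies \eqref{P} classically near $y$. Over $\Omega$ the convergence is smooth by interior estimates. On compact subsets of the interior of the limiting zero set, $u_{\lambda_j}\equiv0$ for large $j$ by Lemma \ref{lem:gap}.

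\medskip\noindent
{\bf Step 3. The size of $\Sigma$.}
By Lemma \ref{lem:spine}, every iterated tangent cone of $\phi$ has density at most $\theta<1$. By Lemma \ref{lem:profiles}(iii), no iterated tangent cone $\psi$ with $\Sigma_\psi\ne\emptyset$ is invariant along $n-2$ directions. If $n=2$, the tangent cones at a point of $\Sigma$ would be such cones, so $\Sigma=\emptyset$.

By \eqref{usc}, limits of rescaled points of $\Sigma_\phi$ lie in $\Sigma_\psi$, where $\psi$ is the corresponding tangent cone. If $n=3$ and $\Sigma$ has an accumulation point, some tangent cone $\psi$ there has a point of $\Sigma_\psi$ on the unit sphere. A tangent cone of $\psi$ at that point is invariant along a line, which we have just excluded.

In general, suppose that $\cH^d(\Sigma)>0$ for some $d>n-3\geq0$. Federer's argument \cite[Appendix A]{SiGMT} applies. Blowing up at a point where $\Sigma$ has positive upper $\cH^d_\infty$-density gives a cone $\psi$ with $\cH^d(\Sigma_\psi)>0$. If $\psi$ is invariant along a subspace of dimension $k\le n-3$, we can repeat this at a point outside the subspace and gain one more invariant direction. We reach $k=n-2$, a contradiction.

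In particular $\partial\Omega$ is a null set. Hence $\chi=\chi_\Omega$ by Lemma \ref{lem:profiles}(ii). So the positivity sets converge, and $\gamma(\Omega)=\theta$.

\medskip\noindent
{\bf Step 4. The case $\theta=1$ and the gradient bound.}
If $\theta=1$, then $\phi=c|y\cdot e|$ by Lemma \ref{lem:profiles}(i). Put
\[
E:=W-1\ge0,\qquad Z:=\gamma(\{v=0\}),\qquad H:=\|v\|^2 .
\]
The definition of $W$, and \eqref{test} with $\zeta=v$, give
\begin{equation}\label{EZH}
\|\nabla v\|^2=\tfrac12H+E+Z,\qquad \tfrac12H'=\langle v,v_s\rangle=-(E+Z).
\end{equation}
So $H$ is nonincreasing and $Z$ is integrable. The limit of $H$ is $\|\phi\|^2=2c^2$, so $c$ is independent of the sequence.

Finally, if one tangent profile vanishes, then $\theta=1$ and $c=0$, so all of them vanish. Otherwise Lemma \ref{lem:excess} and the strong convergence of gradients give $|\nabla\phi|\le1$. In particular $c\le1$. \qed

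\section{Exclusion of degenerate points}\label{sec:nondeg}

In Sections \ref{ssec:freq} and \ref{ssec:nondeg} we assume that $\theta=1$ and use the notation of \eqref{EZH}.

\subsection{The frequency formula}\label{ssec:freq}

Since $W\ge1$, the function $v(s,\cdot)$ never vanishes identically, so $H>0$. Define
\[
N:=\frac EH\ge0,\qquad \Lambda:=N+\frac ZH=-\frac{\langle v,v_s\rangle}{H}.
\]
Then $H'=-2\Lambda H$ and $\|v_s\|^2=\|v_s+\Lambda v\|^2+\Lambda^2H$. By \eqref{weiss},
\begin{equation}\label{freq}
N'=-\frac{2\|v_s\|^2}{H}+2N\Lambda
=-\frac{2\|v_s+\Lambda v\|^2}{H}-2\Lambda\frac ZH
\le-\frac{2\|v_s+\Lambda v\|^2}{H}-2\Bigl(\frac ZH\Bigr)^2 .
\end{equation}
So $N$ decreases to a limit $N_\infty\ge0$. We put $\ell:=\frac12+N_\infty$.

\begin{lemma}\label{lem:good}
Every set of times of infinite measure contains a sequence $s_j\to\infty$ with the following properties. Write $v_j:=v(s_j,\cdot)$, $\Gamma_j:=\partial\{v_j>0\}$, and
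\[
w_j:=\frac{v_j}{\|v_j\|},\qquad \sigma_j:=\frac{\cH^{n-1}|_{\Gamma_j}}{\|v_j\|}.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z(s_j)/H(s_j)\to0$, and $w_j\to w$ weakly in $H^1(\gamma)$ and strongly in $L^2(\gamma)$.
\item $\sigma_j=\Delta w_j-f_j$, where $f_j\rightharpoonup f:=\frac12y\cdot\nabla w-\ell w$ in $L^2_\loc$.
\item $\sigma_j$ converges weakly to a nonzero measure $\sigma=\Delta w-f$ without atoms.
\item If $c>0$, then $v_j\to\phi=c|y\cdot e|$ in $H^1(\gamma)$ for some $e$, and $\cH^{n-1}|_{\Gamma_j}\to2c\,\cH^{n-1}|_{\{y\cdot e=0\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{freq} is integrable, so we can choose $s_j$ in the given set along which it tends to zero. Then $Z/H\to0$ and $\Lambda\to N_\infty$. By \eqref{EZH}, $\|\nabla w_j\|^2\to\ell$, which gives (i) along a subsequence. Also $v_s(s_j,\cdot)/\|v_j\|\to-N_\infty w$ in $L^2(\gamma)$. By \eqref{measure}, $\sigma_j=\Delta w_j-f_j$ with
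\[
f_j=\frac{v_s(s_j,\cdot)}{\|v_j\|}+\frac12y\cdot\nabla w_j-\frac12w_j ,
\]
and (ii) follows.

The measures $\sigma_j$ are nonnegative and converge as distributions, hence as measures, to $\sigma=\cL w+\ell w$. If $\sigma=0$, integration against $\gamma$ gives $\ell\int w\,d\gamma=0$. This is impossible, since $w\ge0$ and $\|w\|=1$. Moreover $\sigma\in H^{-1}_\loc$, and points have zero capacity when $n\ge2$. So $\sigma$ has no atoms.

If $c>0$, we may assume that $v_j\to\phi$. Since $H\to2c^2$ and $E\to0$, we have $N_\infty=0$. Then $\|\nabla v_j\|^2\to c^2=\|\nabla\phi\|^2$, and $\|v_j\|\sigma_j\to\cL\phi+\frac12\phi=\Delta\phi$. This proves (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:nondeg}}\label{ssec:nondeg}

{\bf Case (a).}
Suppose that every front has at most $K$ compact components. Take $s_j$ from Lemma \ref{lem:good}.

Assume first that $c=0$. For each $R$, the length of $\Gamma_j\cap B_{R+1}$ equals $\|v_j\|\,\sigma_j(B_{R+1})$, which tends to zero. For large $j$, a component of $\Gamma_j$ that meets $B_R$ therefore cannot leave $B_{R+1}$. So it is compact, and its diameter is at most this length. There are at most $K$ such components. Hence $\sigma|_{B_R}$ is supported on at most $K$ points, and it vanishes because $\sigma$ has no atoms. As $R$ is arbitrary, $\sigma=0$, a contradiction.

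Assume next that $0<c<1$, and rotate so that $e=e_2$. Let $I$ be a bounded open interval. For large $j$, $v_j>0$ on $\bar I\times\{\pm1\}$. We claim that, for large $j$, some segment $\{a\}\times[-1,1]$ with $a\in I$ misses $\Gamma_j$. By Sard's theorem, almost every such segment is transverse to $\Gamma_j$. A transverse segment crosses $\Gamma_j$ an even number of times, because both of its ends lie in $\{v_j>0\}$. If every segment met $\Gamma_j$, we would therefore have
\[
\cH^1\bigl(\Gamma_j\cap(\bar I\times[-1,1])\bigr)\ge2|I| .
\]
By Lemma \ref{lem:good}(iv) the left side tends to $2c|I|<2|I|$. This proves the claim.

Apply the claim to $I=(2k,2k+1)$ for $k=0,\dots,K+1$. For large $j$, consecutive segments bound $K+1$ rectangles whose boundaries miss $\Gamma_j$. The $k$th rectangle contains $(2k+1,2k+2)\times(-1,1)$, which meets $\Gamma_j$ by Lemma \ref{lem:good}(iv). So each rectangle contains a compact component of $\Gamma_j$. This contradicts the choice of $K$. Hence $c=1$.

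\medskip\noindent
{\bf Case (b).}
We show that $\theta=1$ is impossible. Fix $t_0<0$ close to $0$. Near the origin, the zero set at time $t_0$ is contained in all later zero sets. If $u(t_0,0)=0$, then $x=0$ is an interior point or a smooth boundary point of this set. This gives $\liminf Z\ge\frac12$, whereas $Z$ is integrable. So $u(t_0,0)>0$.

Let $\zeta$ be smooth and supported near $x=0$, with $0\le\zeta\le u(t_0,\cdot)$. Let $B$ be smooth and nondecreasing, with $B=0$ on $(-\infty,0]$. Put
\[
A(t):=\int B(\zeta-u)\bigl(|\nabla u|^2-|\nabla\zeta|^2+\chi_u-1\bigr)\,dx .
\]
Then $A(t_0)=0$. The integrand jumps by $2B(\zeta)$ across $\Gamma_t$, and it is independent of time in the zero set. Thus
\begin{align*}
A'(t)&=\int_{\{u>0\}}\Bigl(2B\,\nabla u\cdot\nabla u_t-B'u_t\bigl(|\nabla u|^2-|\nabla\zeta|^2\bigr)\Bigr)+2\int_{\Gamma_t}Bu_t\\
&=\int_{\{u>0\}}\Bigl(B'u_t\,|\nabla u-\nabla\zeta|^2-2Bu_t^2\Bigr)\le0,
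\end{align*}
where we integrated the first term by parts. Letting $B\uparrow\chi_{(0,\infty)}$, we get for $t>t_0$
\begin{equation}\label{onesided}
\int_{\{u<\zeta\}}\bigl(|\nabla u|^2-|\nabla\zeta|^2\bigr)\,dx\le\bigl|\{u=0\}\cap\{\zeta>0\}\bigr| .
\end{equation}

Now take $s_j$ from Lemma \ref{lem:good}, let $t_j=-e^{-s_j}$, and fix any $0\le\zeta\in C_c^\infty(\RR^n)$. Since $u(t_0,0)>0$, for large $j$ we may apply \eqref{onesided} at time $t_j$ to the function $\sqrt{-t_j}\,\|v_j\|\,\zeta(x/\sqrt{-t_j})$. With $g_j:=(\zeta-w_j)_+$, it becomes
\[
\int\bigl(|\nabla g_j|^2-2\nabla g_j\cdot\nabla\zeta\bigr)\,dy\le C_\zeta\frac{Z(s_j)}{H(s_j)}\to0 .
\]
Since $g_j=\zeta$ on $\Gamma_j$,
\[
\int\zeta\,d\sigma_j=\int g_j\,d\sigma_j
=\int\bigl(|\nabla g_j|^2-\nabla g_j\cdot\nabla\zeta-g_jf_j\bigr)\,dy
\le-\int g_j(\Delta\zeta+f_j)\,dy+o(1).
\]
Let $j\to\infty$. Then replace $\zeta$ by $\delta\zeta$, divide by $\delta$, and let $\delta\to0$:
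\[
\int\zeta\,d\sigma\le-\int\Bigl(\zeta-\frac w\delta\Bigr)_+(\delta\Delta\zeta+f)\,dy\longrightarrow-\int_{\{w=0\}}\zeta f\,dy .
\]
The last integral is zero, since $f=\frac12y\cdot\nabla w-\ell w$ vanishes a.e.\ on $\{w=0\}$. So $\sigma=0$, a contradiction.

\medskip\noindent
{\bf Case (c).}
Suppose that $c<1$. Let $I_R(s):=\int_{B_R\cap\{v>0\}}|D^2v|^p\,dy$. By hypothesis, $M_R:=1+\sup_s\int_s^{s+1}I_R$ is finite for every $R$. By Chebyshev's inequality, the times with $\sum_{R\in\mathbb N}2^{-R}I_R/M_R\le4$ form a set of infinite measure. Choose $s_j$ in this set by Lemma \ref{lem:good}. Then $I_R(s_j)$ is bounded for each $R$.

Fix $b\in(c,1)$ and a smooth function $\psi$ with $\psi=0$ on $[0,b]$ and $\psi(1)=1$. Let $\eta\ge0$ be a cutoff supported in $B_{R+1}$ and equal to one on $B_R$. Set $A_j:=B_{R+1}\cap\{|\nabla v_j|>b\}$. The divergence theorem for $\eta\,\psi(|\nabla v_j|)\nabla v_j$ on $\{v_j>0\}$, followed by H\"older's inequality, gives
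\[
\cH^{n-1}(\Gamma_j\cap B_R)\le C\int_{A_j}\bigl(1+|D^2v_j|\bigr)\,dy\le C_R|A_j|^{1-1/p}.
\]
If $c>0$, then $|A_j|\to0$ by Lemma \ref{lem:good}(iv). If $c=0$, then $|A_j|\le C_R\|\nabla v_j\|^2\le C_R\|v_j\|^2$, and $2(1-\frac1p)>1$. In both cases $\cH^{n-1}(\Gamma_j\cap B_R)=o(\|v_j\|)$. So $\sigma=0$, a contradiction. \qed

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
The three hypotheses imply (a), (b) and (c) respectively. So if $\theta=1$, the profile is a double plane. Suppose that $\theta<1$. We must show that $\Sigma=\emptyset$, and for $n=2$ this is part of Theorem \ref{thm:main}.

In the other two cases, $D^2\phi$ is bounded above in $\Omega$ by interior convergence. Each tangent cone of $\phi$ at a point of $\partial\Omega$ then has nonpositive Hessian in its positivity set, where it is also harmonic. So it is linear on this connected set, which must be a half-space. By Lemma \ref{lem:profiles}(iii) its density is $\frac12$.
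\end{proof}

\subsection{Remarks on hypotheses}

The proof of (a) uses the dimension in an essential way, since a short connected curve has small diameter. For $n\geq3$, bounded topology does not by itself prevent one long thin tube from imitating the row of holes in Example \ref{ex:array}. We do not know whether a classical solution can develop such a structure. Nor do we know whether $\Sigma$ can be nonempty.

The global bound $|D^2\phi|\le C_s$ of \cite{LMZ} involves the Type I constant and has no counterpart here. Our estimates for $\phi$ beyond first order are local. We also do not decide whether singular points that are not Type I exist.

\section{Uniqueness of tangent flows}\label{sec:unique}

\subsection{Proof of Theorem \ref{thm:double}}

If $|y\cdot e|$ is a tangent profile, then $\chi\equiv1$, so $\theta=1$ and $c=1$. By \eqref{EZH}, $\frac12H$ decreases to $1$. Since $|\nabla v|\le1+q$, the first identity in \eqref{EZH} and Lemma \ref{lem:excess} give
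\[
\bigl(\tfrac12H-1\bigr)+E+Z=\|\nabla v\|^2-1\le2\|q\|+\|q\|^2\le Ce^{-\beta s}.
\]
All three terms on the left are nonnegative, so $E(s)\le Ce^{-\beta s}$. By \eqref{weiss},
\[
\int_s^{s+1}\|v_s\|\le\bigl(\tfrac12E(s)\bigr)^{1/2}\le Ce^{-\beta s/2}.
\]
Summing over unit intervals shows that $v(s,\cdot)$ converges in $L^2(\gamma)$ at the rate $e^{-\beta s/2}$. The limit must be $|y\cdot e|$. Interpolation with the Lipschitz bound gives
\[
\sup_{B_R}\bigl|v(s,y)-|y\cdot e|\bigr|\le C_Re^{-\beta s/(n+2)}.
\]
Since $u_\lambda(t,x)=\sqrt{-t}\,v\bigl(-\log(-\lambda^2t),x/\sqrt{-t}\bigr)$, the theorem follows with $\alpha=2\beta/(n+2)$. \qed

\subsection{Proof of Theorem \ref{thm:compact}}

We use the following form of the {\L}ojasiewicz--Simon inequality \cite[Theorem 2]{FM}. Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces, with the pairing of $\mathcal X$ with itself definite. Let $F$ be a $C^2$ function near $x_*\in\mathcal X$ whose gradient $M$ is a real analytic map into $\tilde{\mathcal X}$. If $M(x_*)=0$ and $M'(x_*)$ is Fredholm of index zero, then there is $\kappa\in[\frac12,1)$ such that, near $x_*$,
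\begin{equation}\label{LS}
|F(x)-F(x_*)|^\kappa\le C\|M(x)\|_{\tilde{\mathcal X}} .
\end{equation}

By Theorem \ref{thm:main}, $\theta<1$, and $\Omega=\{\phi_*>0\}$ is a smooth bounded connected domain with $\gamma(\Omega)=\theta$. Fix $R$ with $\bar\Omega\subset B_{R-1}$. Let $\nu$ be the outer normal of $\Omega$. For small $g\in C^{2,1/2}(\partial\Omega)$, let $\Omega_g$ be the domain bounded by $\{x+g(x)\nu(x)\}$.

\medskip\noindent
{\bf Step 1. A reduced energy.}
Let $\mu_g$ be the first Dirichlet eigenvalue of $-\cL$ on $\Omega_g$, and let $\psi_g>0$ be its eigenfunction with $\|\psi_g\|=1$. Then $\mu_0=\frac12$ and $\phi_*=a_*\psi_0$, where $a_*=\|\phi_*\|$. Define
\[
F(g,a):=a^2\bigl(\mu_g-\tfrac12\bigr)+\gamma(\Omega_g),\qquad\text{so that } F(0,a_*)=\theta .
\]
Take $\mathcal X=C^{2,1/2}(\partial\Omega)\times\RR$ and $\tilde{\mathcal X}=C^{1,1/2}(\partial\Omega)\times\RR$, with the $L^2$ pairing. By Hadamard's formula, the gradient of $F$ is
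\[
M(g,a)=\Bigl(J_g\bigl(1-a^2|\nabla\psi_g|^2\bigr),\ 2a\bigl(\mu_g-\tfrac12\bigr)\Bigr).
\]
Here $J_g>0$ is the density of $\gamma$ in normal coordinates, and both $J_g$ and $\nabla\psi_g$ are evaluated at $x+g(x)\nu(x)$. In particular $M(0,a_*)=0$.

Pull $\cL$ back to $\Omega$ by the identity plus a bounded linear extension of $g\nu$. The coefficients are analytic functions of $g$ with values in $C^{0,1/2}(\bar\Omega)$. Since the eigenvalue is simple, the analytic implicit function theorem shows that $\mu_g$ and the pull-back of $\psi_g$ in $C^{2,1/2}(\bar\Omega)$ are analytic in $g$. Hence $F$ and $M$ are analytic.

The shape derivative $\omega$ of $a_*\psi_g$ at $g=0$ in the direction $\dot g$ solves $\cL\omega+\frac12\omega=-\dot\mu\,\phi_*$, with $\omega=\dot g$ on $\partial\Omega$. It differs from the harmonic extension of $\dot g$ by a function controlled in $C^{3,1/2}$. The first component of $M'(0,a_*)$ is $2\rho\,\partial_\nu\omega$, plus a smooth multiple of $\dot g$ and a term of rank one. So $M'(0,a_*)$ is a compact perturbation of
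\[
(\dot g,\dot a)\mapsto\bigl(2\rho\,(\mathcal D+1)\dot g,\ \dot a\bigr),
\]
where $\mathcal D$ is the Dirichlet-to-Neumann map of the Laplacian. This map is an isomorphism $\mathcal X\to\tilde{\mathcal X}$, by the Schauder theory for the Robin problem. Hence \eqref{LS} holds near $(0,a_*)$.

\medskip\noindent
{\bf Step 2. Closeness in $L^2$ implies smooth closeness.}
Given $k$ and $\delta'>0$, there are $\delta>0$ and $s_0$ with the following property. If $s\ge s_0$ and
\begin{equation}\label{close}
\|(v(s,\cdot)-\phi_*)\chi_{B_R}\|\le\delta,
\end{equation}
then $\{v(s,\cdot)>0\}\cap B_R=\Omega_g$ with $\|g\|_{C^k}\le\delta'$, and $\|v_s\|_{C^k(\bar\Omega_g)}\le1$.

Otherwise there are times $s_j\to\infty$ at which the conclusion fails, and along which $v(s_j,\cdot)$ converges to a tangent profile equal to $\phi_*$ in $B_R$. Its positivity set is connected, so it equals $\phi_*$ everywhere. Theorem \ref{thm:main}(i) then gives smooth convergence of $v(s_j+\cdot,\cdot)$ to the equilibrium $\phi_*$, a contradiction.

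\medskip\noindent
{\bf Step 3. The inequality along the flow.}
While \eqref{close} holds, $\hat v:=v\chi_{B_R}$ is itself a classical rescaled solution. Let $\hat W$ be its Weiss energy. Write $\hat v=a\psi_g+v^\perp$ with $\langle v^\perp,\psi_g\rangle=0$. Projecting the equation $\cL\hat v+\frac12\hat v=\hat v_s$ gives
\[
a\bigl(\tfrac12-\mu_g\bigr)=\langle\hat v_s,\psi_g\rangle,\qquad
\cL v^\perp+\tfrac12v^\perp=\hat v_s-\langle\hat v_s,\psi_g\rangle\psi_g .
\]
The second Dirichlet eigenvalue of $\Omega_g$ stays uniformly above $\frac12$. So energy and Schauder estimates give $\|v^\perp\|_{C^{2,1/2}}\le C\|\hat v_s\|_{C^{0,1/2}}$. Since $|\nabla\hat v|=1$ on $\partial\Omega_g$, it follows that
\[
\|M(g,a)\|_{\tilde{\mathcal X}}\le C\|\hat v_s\|_{C^{0,1/2}},\qquad
|\hat W-F(g,a)|=\bigl|\|\nabla v^\perp\|^2-\tfrac12\|v^\perp\|^2\bigr|\le C\|\hat v_s\|_{C^{0,1/2}}^2 .
\]
For $\delta$ and $\delta'$ small, \eqref{LS} therefore yields $|\hat W-\theta|^\kappa\le C\|\hat v_s\|_{C^{0,1/2}}$.

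Fix $\kappa'\in(\kappa,1)$. Choose $k$ in Step 2 so large that interpolation with the $C^k$ bound gives $\|\hat v_s\|_{C^{0,1/2}}\le C\|\hat v_s\|^{\kappa/\kappa'}$. Then
\begin{equation}\label{LSflow}
|\hat W-\theta|^{\kappa'}\le C\|\hat v_s\| .
\end{equation}

\medskip\noindent
{\bf Step 4. Convergence.}
Suppose that \eqref{close} holds on $[s_1,s_2]$, with $s_1\ge s_0$. We have $\hat W'=-2\|\hat v_s\|^2$ and $\|\hat v_s\|\le\|v_s\|$. By \eqref{LSflow} and \eqref{weiss},
\[
\int_{s_1}^{s_2}\|\hat v_s\|\,ds\le C\int_{\hat W(s_2)}^{\hat W(s_1)}\frac{dx}{|x-\theta|^{\kappa'}}
\le C\bigl(\hat W(s_1)-\hat W(s_2)\bigr)^{1-\kappa'}\le C\bigl(W(s_1)-\theta\bigr)^{1-\kappa'} .
\]
Since $\phi_*$ is a tangent profile, we can choose $s_1$ so that the right-hand side here, and the left-hand side of \eqref{close} at $s_1$, are both less than $\delta/3$. Then \eqref{close} persists for all $s\ge s_1$, and $\int_{s_1}^\infty\|\hat v_s\|\,ds<\infty$. So $v(s,\cdot)\to\phi_*$ in $L^2(B_R)$. Every tangent profile therefore equals $\phi_*$ in $B_R$, and hence everywhere, because its positivity set is connected. \qed

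\medskip
Uniqueness remains open for noncompact profiles of density less than one, such as the strip in the plane.

\end{document}
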